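# The order of the pentagon operator: Kashina's conjecture for weakly group-theoretical Hopf algebras, and the optimal Vafa bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponent of a semisimple Hopf algebra $H$ is the order of its solution $\Phi_H$ of the pentagon equation. Kashina conjectured that it divides $\dim H$. We prove this for all weakly group-theoretical $H$, a class containing every known semisimple Hopf algebra. For arbitrary semisimple $H$ we prove that the exponent divides $(\dim H)^2$. We also prove that the order of the twist of any modular category divides the square of its global dimension, which is the best possible exponent in Vafa's theorem.

## 1. Introduction

We work over $\mathbb C$. A semisimple Hopf algebra $H$ gives the solution $\Phi_H(a\otimes b)=a_{(1)}\otimes a_{(2)}b$ of the pentagon equation. Since
$$\Phi_H^m(a\otimes b)=a_{(1)}\otimes a_{(2)}\cdots a_{(m+1)}b,$$
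the order of $\Phi_H$ is the *exponent* $\exp H$: the least $m\ge1$ with $a_{(1)}\cdots a_{(m)}=\varepsilon(a)1$ for all $a$. It also equals the order of the twist of the Drinfeld centre $\mathcal Z(\operatorname{Rep}H)$ [EG].

**Kashina's conjecture** [Ka]. $\exp H$ divides $\dim H$.

### Previous results

- For general $H$, the best bound was $\exp H\mid(\dim H)^3$, due to Etingof and Gelaki [EG].
- For group-theoretical $H$, Natale [Na1] proved $\exp H\mid(\dim H)^2$, and Li [Li] recently proved the conjecture. Non-group-theoretical examples begin in dimension 36 [Ni].
- For semisimple quasi-Hopf algebras, the Frobenius–Schur exponent divides $(\dim H)^4$ [NS1].
- For a modular category of global dimension $D$ whose twist has order $N$, Etingof [Et] proved $N\mid D^{5/2}$. He noted that no exponent below 2 is possible.
- Czenky, Plavnik and Schopieray [CPS] proved $N\le4\operatorname{Norm}(D)$ when $N$ is a prime power, and $N\mid4D$ for nilpotent categories. They asked whether $N$ is always bounded by a constant times $\operatorname{gm}(D)$, the geometric mean of the Galois conjugates of $D$.

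### New results

Call $H$ *weakly group-theoretical* if $\operatorname{Rep}H$ is Morita equivalent to a nilpotent fusion category.

**Theorem A.** If $H$ is a weakly group-theoretical semisimple Hopf algebra, then $\exp H$ divides $\dim H$.

This covers, for instance, all semisimple Hopf algebras of dimension $p^aq^b$ [ENO, Theorem 1.6].

**Theorem B.** For every semisimple Hopf algebra $H$, $\exp H$ divides $(\dim H)^2$.

**Theorem C.** Let $\mathcal B$ be a modular category of global dimension $D$ whose twist has order $N$. Divisibility is meant among algebraic integers.

1. $N\mid D^2$.
2. $N\mid4m$ for every rational integer $m$ divisible by $D$. In particular $N\mid 4\operatorname{Norm}(D)$.
3. $N\le C\operatorname{gm}(D)\,(1+\log\operatorname{gm}(D))^2$ for an absolute constant $C$.

The exponent in (1), the factor 4 in (2) and the order of growth in (3) are optimal. In particular, the question of [CPS] has a negative answer.

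Applied to centres, (2) lowers the quasi-Hopf bound to $4(\dim H)^2$.

I do not prove Kashina's conjecture for arbitrary $H$. By Theorem A, a counterexample would give an integral fusion category that is not weakly group-theoretical. Whether one exists is open [ENO, Question 2].

### The idea

Colazzo and Janssens [CJ] show that $\Phi_H$ is set-theoretic in some basis exactly when $H$ has a basis with nonnegative structure constants, and that $H$ then comes from a factorized group. For such $H$, Kashina's conjecture is Lagrange's theorem.

The proof of Theorem A also finds a factorized group behind $\Phi_H$. A general $H$ has no positive basis, but the Grothendieck rings attached to it do. Working there, we find for each prime $p$ a factorized $p$-group $Q=F\Gamma$ that controls the $p$-part of the order of $\Phi_H$. Theorems B and C use the integrality of the same bases.

The determinant arguments build on [EG] and [Et]. Factorized groups were applied to exponents in [Na1] and [Li], and Galois orbits in [CPS].

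## 2. Background

General facts are in [EGNO]. Integral fusion categories carry their canonical spherical structure, so dimensions $d_X=d(X)$ are positive integers. Integrality passes to subcategories, centres, Morita equivalent categories and de-equivariantizations. All gradings are faithful, so all their components have the same dimension. The $p$-part of an integer $n$ is $n_p$.

Let $\mathcal C$ be an integral fusion category. Write $N(\mathcal C)$ for the order of the twist $\theta$ of $\mathcal Z(\mathcal C)$. It is a Morita invariant.

**(F1)** [NS1, Theorem 4.1] The Frobenius–Schur indicators of a simple $V\in\mathcal C$ are
$$\nu_m(V)=\frac1{\dim\mathcal C}\sum_{X\in\operatorname{Irr}\mathcal Z(\mathcal C)}[X:V]\,d_X\,\theta_X^m .$$
Put $\operatorname{Spec}V=\{\theta_X:[X:V]>0\}$. The coefficients above are nonnegative, so the indicators determine this set. Hence *$\operatorname{Spec}V$ is the same in every fusion subcategory containing $V$.*

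**(F2)** [NS2, Theorems 5.4 and 6.7] The normalized modular data of $\mathcal Z(\mathcal C)$ define a representation $\rho$ of $SL_2(\mathbb Z/N(\mathcal C))$ on $K_0(\mathcal Z(\mathcal C))\otimes\mathbb C$, in which $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts by $T=\operatorname{diag}(\theta_X)$. If $\gamma\in SL_2(\mathbb Z)$ has upper left entry $m>0$, then $\sum_X[X:V]\,\rho(\gamma)_{XY}$ is a generalized indicator. In particular it is the trace of an operator on $\operatorname{Hom}_{\mathcal C}(Y,V^{\otimes m})$.

**(F3)** Let $\mathcal M$ be an indecomposable $\mathcal C$-module category. For simple $X\in\mathcal Z(\mathcal C)$, let $b_X$ be the multiplicity of the identity in the module endofunctor $X\otimes-$ of $\mathcal M$. Then $\sum b_XX$ is fixed by $\rho$. This is the modular invariance of the Lagrangian algebra of $\mathcal M$, the case $V=\mathbf 1$ of [NS2] for the dual category.

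**(F4)** [Et] In any modular category, $N\mid D^{5/2}$. In an integral one, define the determinant of an automorphism $a$ of $X$ by $\prod_Z\det(a|_{\operatorname{Hom}(Z,X)})^{d_Z}$, with $Z$ running over simple objects. The double braiding then satisfies
$$\det c^2_{X\otimes Y,Z}=(\det c^2_{X,Z})^{d_Y}(\det c^2_{Y,Z})^{d_X}.$$

**(F5)** The de-equivariantization of $\mathcal Z(\mathcal C)$ by a Tannakian subcategory $\operatorname{Rep}G$ is a $G$-crossed braided category [DGNO, §4.4]. Call its neutral component the *condensation*.

- The condensation is Witt trivial, hence a Drinfeld centre [DMNO, §5].
- $\mathcal C$ is Morita equivalent to a $G$-graded category $\mathcal D$ such that $\mathcal Z(\mathcal D_1)$ is the condensation. Conversely, a $G$-grading on $\mathcal D$ gives $\operatorname{Rep}G\subset\mathcal Z(\mathcal D)$ with condensation $\mathcal Z(\mathcal D_1)$ [ENO, Proposition 2.9].
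- The number of simple objects of degree $g$ in the crossed category equals the number of $g$-fixed simple objects of the condensation [Ki].
- If $\mathcal C$ is weakly group-theoretical and $\operatorname{Rep}G$ is maximal Tannakian, the condensation is pointed [Na2, Theorem 1.1].

**Algebras and indices.** By an *algebra* in $\mathcal C$ we mean a connected separable algebra, that is, the internal endomorphism algebra $A$ of a simple object $m$ in an indecomposable semisimple module category $\mathcal M$.

Module functors between the module categories of $A$ and $B$ are $A$-$B$-bimodules $J$. One has $d(U\otimes_AW)=d(U)d(W)/d(A)$. Therefore the *index*
$$\iota(J)=\frac{d(J)^2}{d(A)d(B)}$$
is the Frobenius–Perron dimension of the composite of $J$ with its adjoint. It is an integer that depends only on the module functor, and Morita equivalences preserve it.

**Supports.** Suppose $\mathcal C$ is $G$-graded. Then $G$ permutes the indecomposable $\mathcal C_1$-summands of $\mathcal M$ transitively. The *support* $F=\{g:A_g\neq0\}$ is the stabilizer of the summand containing $m$, so it is a subgroup. Changing $m$ replaces $F$ by any desired conjugate.

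All $A_g$ with $g\in F$ have the same dimension. Indeed $d(A_g)=[R_gm:m]$, where $R_g=\sum_{V\in\operatorname{Irr}\mathcal C_g}d_VV$. The vectors $R_gm$ and $R_1m$ are Frobenius–Perron vectors of the same summand and have the same dimension, so they are equal.

## 3. Twists in a category graded by a $p$-group

Fix a prime $p$. For a root of unity $\zeta=e^{2\pi i t}$, let $h(\zeta)$ be the $p$-primary component of $t\in\mathbb Q/\mathbb Z$. Put $h_X=h(\theta_X)$.

**Proposition 1.** Let $\mathcal E$ be an integral fusion category graded by a $p$-group $Q$, with $\ell=\dim\mathcal E_1$ prime to $p$. There is a function $\varphi:Q\to\mathbb Q/\mathbb Z$ such that:

(a) $\operatorname{ord}(g)\,h(\zeta)=\varphi(g)$ for every simple $V\in\mathcal E_g$ and every $\zeta\in\operatorname{Spec}V$;

(b) $\varphi(g^b)=b\,\varphi(g)$ whenever $b\mid\operatorname{ord}(g)$;

(c) $\varphi$ vanishes on the support of every algebra in $\mathcal E$.

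*Proof.* By (F1) we may assume $Q=\langle g\rangle$, of order $c$. Then $\mathcal Z=\mathcal Z(\mathcal E)$ is $Q$-graded, with components of dimension $c\ell^2$. By (F1), the twist of a simple $W\in\mathcal Z_1$ has order dividing $N(\mathcal E_1)$. This number is prime to $p$ by (F4), so $h_W=0$.

Each character $\lambda\in\widehat Q$ defines an invertible object of $\mathcal Z_1$ with trivial twist, whose double braiding with $X$ is $\lambda(\deg X)$. Let $S_{XY}$ denote the trace of the double braiding.

*Step 1: $p\nmid d_X$ for simple $X\in\mathcal Z_g$.* The objects $\lambda\otimes X$ have distinct twists, so they are distinct. Orthogonality of the rows of $S$ gives
$$\sum_W\lambda(\deg W)|S_{XW}|^2=\delta_{\lambda,1}\,c^2\ell^2 .$$
Averaging over $\lambda$ gives $\sum_{W\in\mathcal Z_1}|S_{XW}|^2=c\ell^2$. Since $S_{X,\lambda\otimes W}=\lambda(g)S_{XW}$, the nonzero terms form free $\widehat Q$-orbits and are constant on each orbit. So $\ell^2/d_X^2$ is a sum of algebraic integers $|S_{XW}/d_X|^2$. Hence $p\nmid d_X$.

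*Step 2: a quadratic function.* Let $\Lambda=K_0(\mathcal Z)\otimes\mathbb Z_{(p)}$, and let $\Lambda_1$ be its neutral component. Define a $\mathbb Z_{(p)}$-linear map $\delta$ on $\Lambda$ by $\delta(X)=d_Xh_X$ for simple $X$, and put
$$\beta(x,y)=\delta(xy)-d(x)\delta(y)-d(y)\delta(x).$$
Then $\beta$ is symmetric, satisfies $\beta(x^*,y^*)=\beta(x,y)$, and vanishes on $\Lambda_1\times\Lambda_1$. On objects, $\beta(X,Y)=h(\det c^2_{X,Y})$. So (F4) gives
$$\beta(xy,z)=d(x)\beta(y,z)+d(y)\beta(x,z).$$

Take $x\in\Lambda_1$ and $y=\sum_{W\in\operatorname{Irr}\mathcal Z_1}d_WW$. Then $xy=d(x)y$ and $d(y)=c\ell^2$. Therefore
$$c\,\beta(\Lambda_1,\Lambda)=0.\tag{1}$$

*Step 3: proof of (a).* Let $X,Y\in\mathcal Z_g$ be simple. By Step 1, $x=X/d_X$ and $y=Y/d_Y$ lie in $\Lambda$. Since $\delta$ vanishes on $\Lambda_1$,
$$0=\delta(yx^*)=h_Y+h_X+\beta(y,x^*),\qquad 0=\delta(xx^*)=2h_X+\beta(x,x^*).$$
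Hence $h_X-h_Y=\beta(yx^*,x^*)-\beta(xx^*,x^*)$, which is killed by $c$ according to (1). So $\varphi(g)=c\,h_X$ does not depend on $X$. This proves (a) for every element of the grading group.

*Step 4: proof of (b).* Put $\eta=\beta(xx^*,x)=\beta(x,x)-2h_X$. By duality $\eta=\beta(xx^*,x^*)$, so
$$2\eta=\beta(xx^*,xx^*)=0.$$
Induction on $b$ gives
$$\delta(x^b)=b\,h_X+\tbinom b2\beta(x,x)=b^2h_X+\tbinom b2\eta .$$
The element $x^b$ has dimension 1 and is a $\mathbb Z_{(p)}$-combination of simple objects of degree $g^b$. Applying (a) to $g^b$, we get
$$\varphi(g^b)=\frac cb\,\delta(x^b)=b\,\varphi(g)+\frac{c(b-1)}2\,\eta .$$
The last term vanishes if $p$ is odd, if $4\mid c$, or if $b=1$.

In the remaining case $c=b=2$ we must show $2\varphi(g)=0$. The component $\mathcal E_g$ is stable under duality and has odd dimension. So it contains a self-dual simple $V$, for which $\nu_2(V)=\pm1$. By (F1) and (a), $\nu_2(V)\in e^{2\pi i\varphi(g)}\,\mathbb Q(\zeta_r)$ for some odd $r$. Thus $e^{2\pi i\varphi(g)}$ is a root of unity of 2-power order in $\mathbb Q(\zeta_r)$, and it equals $\pm1$.

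*Step 5: proof of (c).* Let $g$ lie in the support of the algebra of $m$. Then $m\subset V\otimes m$ for some $V\in\mathcal E_g$. Apply (F3) to the indecomposable $\mathcal E$-module category containing $m$.

An isomorphism of module functors $\lambda\otimes-\cong\mathrm{id}$ consists of nonzero scalars $f(m')$, indexed by simple objects, with $f(m'')=\lambda(\deg W)^{\pm1}f(m')$ whenever $m''\subset W\otimes m'$. Taking $m'=m''=m$ and $W=V$ forces $\lambda=1$. So $b_\lambda=0$ for $\lambda\ne1$.

Invariance under the $S$-matrix now gives
$$\sum_Xb_Xd_X\,\lambda(\deg X)=\delta_{\lambda,1}\,c\ell .$$
By Fourier inversion, $\sum_{X\in\mathcal Z_g}b_Xd_X=\ell>0$. So some simple $X\in\mathcal Z_g$ has $b_X>0$. Invariance under $T$ gives $\theta_X=1$, whence $\varphi(g)=0$. ∎

## 4. Proof of Theorem A

We first show that the $p$-part of the twist is detected on a Sylow subgroup.

**Lemma 2.** Let $\mathcal D$ be an integral $G$-graded fusion category, $P$ a Sylow $p$-subgroup of $G$, and $\mathcal D_P=\bigoplus_{g\in P}\mathcal D_g$. Then $N(\mathcal D)_p$ divides $N(\mathcal D_P)$.

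*Proof.* Write $N(\mathcal D)|G|=p^kN'$ with $p\nmid N'$. Choose $m>0$ with $m\equiv1\pmod{p^k}$ and $N'\mid m$, and put
$$\gamma=\begin{pmatrix}m&m-1\\1-m&2-m\end{pmatrix}\in SL_2(\mathbb Z).$$
The representation $\rho$ factors through $SL_2(\mathbb Z/p^k)\times SL_2(\mathbb Z/N')$. The $p$-part $T_p$ of $T$ comes from the first factor, and $\gamma$ maps into the second. So $\rho(\gamma)$ commutes with $T_p$.

Let $X\in\mathcal Z(\mathcal D)$ be simple, and choose a simple $V\in\mathcal D_g$ with $[X:V]>0$. The vector $\rho(\gamma)^{-1}X$ is a combination of simple objects $Y$ with $h_Y=h_X$. The linear form $z\mapsto[\rho(\gamma)z:V]$ is nonzero on this vector. By (F2), one such $Y$ has $\operatorname{Hom}_{\mathcal D}(Y,V^{\otimes m})\ne0$.

Thus $Y$ has a nonzero component in degree $g^m$, which is a $p$-element. The set of degrees occurring in a central object is closed under conjugation, so $Y$ contains a simple $V'\in\mathcal D_P$. Then $\theta_Y\in\operatorname{Spec}V'$, and by (F1) the order of $\theta_Y$ divides $N(\mathcal D_P)$. Since $h_X=h_Y$, the lemma follows. ∎

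Next we move the whole $p$-part of the dimension into the grading group.

**Lemma 3.** Let $\mathcal C$ be an integral fusion category graded by a $p$-group, with $\mathcal Z(\mathcal C_1)$ pointed. Then $\mathcal C$ is Morita equivalent to a category $\mathcal E$ graded by a $p$-group with $p\nmid\dim\mathcal E_1$.

*Proof.* By (F5), there are Tannakian subcategories $\operatorname{Rep}Q\subset\mathcal Z(\mathcal C)$ with $Q$ a $p$-group and with pointed condensation. Choose one with $|Q|$ maximal. The condensation is given by a finite abelian group $M$ with a nondegenerate quadratic form $q:M\to\mathbb C^\times$, and $Q$ acts on $M$ preserving $q$. By (F5), it suffices to show that the Sylow subgroup $M_p$ is zero. We use three observations.

(i) $M_p$ has a Lagrangian subgroup, because the condensation is a Drinfeld centre.

(ii) $q(x)\ne1$ for every nonzero $x$ in the fixed subgroup $U=M_p^Q$. Otherwise $\langle x\rangle$ would give a $Q$-stable Tannakian subcategory. Its equivariantization would be a larger Tannakian subcategory of $p$-power dimension, with pointed condensation $x^\perp/\langle x\rangle$.

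(iii) $|M|/|M^g|$ is a square for every $g\in Q$. Indeed, the degree $g$ component of the crossed category has dimension $|M|$. Its $|M^g|$ simple objects are permuted transitively by $M$, so they all have the same integer dimension.

Let $W$ be the orthogonal complement of $U$ in $M_p$. If $W=0$, then $M_p=U$, and (i) and (ii) give $M_p=0$.

Suppose $W\neq0$. A $p$-group acting on a nonzero abelian $p$-group fixes a nonzero element, so $U\cap W\ne0$. On $U\cap W$ the form $q$ is a homomorphism to $\{\pm1\}$, injective by (ii). Hence $p=2$ and $U\cap W=\{0,f\}$ with $q(f)=-1$.

If $W\ne\{0,f\}$, then $Q$ fixes a nonzero class $x+\langle f\rangle$ in $W/\langle f\rangle$. Since $x\notin U$, some $g$ has $gx=x+f$. But then $q(gx)=-q(x)$, which is impossible.

So $|W|=2$, and $U$ has index 2 in $M_p$. Any $g$ acting nontrivially on $M_p$ then has $M_p^g=U$. This contradicts (iii). ∎

We can now produce the factorized group.

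**Proposition 4.** Let $H$ be weakly group-theoretical of dimension $n$. There is an integral fusion category $\mathcal E$, graded by a group $Q$ of order $n_p$, such that:

- $p\nmid\dim\mathcal E_1$;
- $(\exp H)_p$ divides $N(\mathcal E)$;
- $Q=F\Gamma$, where $F$ and $\Gamma$ are the supports of two algebras in $\mathcal E$.

*Proof.* By (F5), $\operatorname{Rep}H$ is Morita equivalent to a $G$-graded category $\mathcal D$ with $\mathcal Z(\mathcal D_1)$ pointed. Let $P$ be a Sylow $p$-subgroup of $G$. Apply Lemma 3 to $\mathcal D_P$ to obtain $\mathcal E$ and $Q$. Since $\dim\mathcal E=n/[G:P]$, we have $|Q|=n_p$. The second assertion follows from Lemma 2.

The $\operatorname{Rep}H$-module categories $\operatorname{Rep}H$ and $\mathrm{Vec}$ have exactly one simple module functor between them, and its index is $n$. So $\mathcal D$ contains algebras $A,B$ with a unique simple bimodule $J$, and $\iota(J)=n$. We may choose them so that $P$ meets each support in a Sylow $p$-subgroup of that support.

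Let $A',B'$ be the parts of $A,B$ lying in $\mathcal D_P$. They are algebras in $\mathcal D_P$. The ratios $i=d(A)/d(A')$ and $j=d(B)/d(B')$ are integers prime to $p$.

For any simple $A'$-$B'$-bimodule $J'$ in $\mathcal D_P$, we have
$$A\otimes_{A'}J'\otimes_{B'}B\cong J^{\oplus r}$$
for some $r$. Hence $ij\,d(J')=r\,d(J)$, which gives $\iota(J')=r^2n/(ij)$. So $n_p\mid\iota(J')$.

By Morita equivalence, $\mathcal E$ contains algebras $A'',B''$ all of whose simple bimodules have index divisible by $n_p$. Let $F,\Gamma$ be their supports, and put
$$R=\bigoplus_{g\in F\Gamma}\ \bigoplus_{V\in\operatorname{Irr}\mathcal E_g}V^{\oplus d_V}.$$
A simple bimodule $L$ is supported in a single $(F,\Gamma)$-double coset. By adjunction, its multiplicity in $A''\otimes R\otimes B''$ is $d(L)$ if that coset is $F\Gamma$, and zero otherwise. Taking dimensions,
$$|F\Gamma|\cdot\dim\mathcal E_1=\sum_{L\text{ supported in }F\Gamma}\iota(L).$$
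So $|Q|=n_p$ divides $|F\Gamma|$, and $Q=F\Gamma$. ∎

**Proof of Theorem A.** Take $\mathcal E$ and $Q=F\Gamma$ from Proposition 4. Let $g\in Q$ have order $c$. Let $a,b$ be the least positive integers with $g^a\in F$ and $g^b\in\Gamma$. They are powers of $p$, so by symmetry we may assume $b\mid a$. Then $g^a\in F\cap\Gamma$, and
$$cb=\frac ca\cdot a\cdot b\le|F\cap\Gamma|\,[Q:F]\,[Q:\Gamma]=|Q|.$$
Thus $cb\mid n_p$. For every simple $V\in\mathcal E_g$ and $\zeta\in\operatorname{Spec}V$, Proposition 1 gives
$$cb\,h(\zeta)=b\,\varphi(g)=\varphi(g^b)=0.$$
Every twist of $\mathcal Z(\mathcal E)$ lies in some $\operatorname{Spec}V$. Hence $N(\mathcal E)_p$ divides $n_p$, and so does $(\exp H)_p$. This holds for every prime $p$. ∎

## 5. Proof of Theorem C

Let $\mathcal B$ be any modular category. The characters of $K_0(\mathcal B)$ are $\chi_X(Y)=S_{XY}/d_X$, for $X$ simple. They take cyclotomic integer values and satisfy
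$$\sum_Y\chi_{X'}(Y)\chi_X(Y^*)=\delta_{X,X'}\,D/d_X^2 .$$
Galois automorphisms permute the simple objects by $\sigma\circ\chi_X=\chi_{\sigma X}$. We use one further fact.

**(F6)** [DLN, Theorem II] There is a root of unity $t_{\mathbf 1}$ such that the numbers $t_X=\theta_Xt_{\mathbf 1}$ satisfy $t_{\sigma X}=\sigma^2(t_X)$. If $\mathcal B$ is integral, then $\sigma\mathbf 1=\mathbf 1$, so also $\theta_{\sigma X}=\sigma^2(\theta_X)$.

Let $K_X$ be the field generated by the values of $\chi_X$, and let $\mathfrak D_X$ be its different over $\mathbb Q$. The next lemma is modelled on Jacobinski's conductor formula for group rings.

**Lemma 5.** $D/d_X^2\in\mathfrak D_X$.

*Proof.* For $y\in\mathfrak D_X^{-1}$, the element
$$z=\sum_Y\operatorname{Tr}_{K_X/\mathbb Q}\big(y\chi_X(Y)\big)\,Y^*$$
has integer coefficients. So $\chi_X(z)$ is an algebraic integer. Distinct embeddings of $K_X$ send $\chi_X$ to distinct characters. Expanding the trace and using orthogonality therefore gives $\chi_X(z)=yD/d_X^2$. ∎

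Let $v$ be any valuation on $\overline{\mathbb Q}$ with $v(p)=1$. Put
$$e(p^k)=k-\frac1{p-1}-\frac1{p^{k-1}(p-1)}\quad(p\text{ odd},\ k\ge1),$$
$$e(2^k)=k-2-2^{3-k}\quad(k\ge3),\qquad e(2)=e(4)=0 .$$

**Lemma 6.** If $p^k$ divides the order of $t_X$, then $v(D/d_X^2)\ge e(p^k)$. If $\mathcal B$ is integral, the same holds with $\theta_X$ in place of $t_X$.

*Proof.* The cases $p^k=2,4$ follow from Lemma 5. In the other cases, let $\sigma$ fix $K_X$. Then $\sigma X=X$, so $\sigma^2$ fixes $\zeta_{p^k}$ by (F6). Hence $K_X$ contains the real cyclotomic field $\mathbb Q(\zeta_{p^k})^+$ if $p$ is odd, and $\mathbb Q(\zeta_{2^{k-1}})^+$ if $p=2$.

For $\zeta=\zeta_{p^j}$ with $p^j>2$, the different of $\mathbb Q(\zeta)$ has valuation $j-1/(p-1)$. Its different over the real subfield is generated by $\zeta-\zeta^{-1}$. So the different of the subfield found above has valuation $e(p^k)$. It divides $\mathfrak D_X$, and Lemma 5 applies. ∎

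Now let $N_p=p^k$ with $k\geq1$. Since $\theta_Y=t_Y/t_{\mathbf 1}$, some $t_X$ has order divisible by $p^k$. Lemma 6 and (F4) give
$$v(D)\ge e(p^k)\qquad\text{and}\qquad v(D)\ge 2k/5 .\tag{2}$$

**Part 1.** We must show $2v(D)\ge k$. For odd $p$ and $k\ge2$, we have $e(p^k)\ge k-2/3\ge k/2$. For $p=2$ and $k\ge5$, we have $e(2^k)\ge k-9/4\ge k/2$.

The remaining cases are $p$ odd with $k=1$, and $p=2$ with $k\le4$. By Lemma 5, $D\in\mathfrak D_{\mathbf 1}\subset K_{\mathbf 1}$. Let $\epsilon$ be the ramification index of $p$ in $K_{\mathbf 1}$.

- If $\epsilon\le2$, then $2v(D)$ is an integer. By (2) it is at least $4k/5>k-1$.
- If $\epsilon>2$ and $p$ is odd, then $v(D)\ge v(\mathfrak D_{\mathbf 1})\ge1-1/\epsilon>1/2$.
- If $\epsilon>2$ and $p=2$, then $\epsilon\ge4$. By the conductor–discriminant formula, $v(\mathfrak D_{\mathbf 1})$ is the average conductor exponent of the 2-components of the Dirichlet characters of $K_{\mathbf 1}$. These components form a group of order $\epsilon$. One has exponent 0, at most one has exponent 2, and the rest have exponent at least 3. So $v(D)\ge3-4/\epsilon\ge2\geq k/2$.

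The semion category has $N=4$ and $D=2$, so the exponent 2 is optimal.

**Part 2.** The number $v(m)$ is an integer with $v(m)\ge v(D)$. By (2), $v(D)>k-1$ for odd $p$, and $v(D)>k-3$ for $p=2$. Hence $N\mid4m$. An Ising category has $N=16$ and $D=4$, so the factor 4 is optimal.

**Part 3.** Inequality (2) holds for every valuation above $p$. Moreover $e(2^k)\ge k-3$, and $e(p^k)\ge k-2/(p-1)$ for odd $p$. Taking norms gives
$$N\le8\operatorname{gm}(D)\prod_{p\mid N,\ p>2}p^{2/(p-1)}.$$
For $N\ge2$, the product is $O((\log N)^2)$ by the estimates of Mertens and Chebyshev. It follows that $\log N=O(1+\log\operatorname{gm}(D))$, and this gives the stated bound.

For optimality, let $p\ge5$ and take the integer-spin subcategory of $SU(2)$ at level $p-2$. It is modular, with twist of order $p$ and dimension $p/(4\sin^2(\pi/p))$. The geometric mean of the conjugates of this dimension is $p^{1-2/(p-1)}$. For the Deligne product over all primes $5\le p\le x$,
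$$\frac N{\operatorname{gm}(D)}=\prod_{5\le p\le x}p^{2/(p-1)}\asymp x^2\asymp(\log\operatorname{gm}(D))^2 .$$
This completes the proof of Theorem C. ∎

## 6. Proof of Theorem B

Theorem C gives $\exp H\mid4(\dim H)^2$. To remove the factor 4, we sharpen the determinant calculation of [EG].

**Lemma 7.** Let $n=\dim H$, and let $X$ be a simple module over the Drinfeld double $D(H)$. Then the order of $\theta_X$ divides $n^2d_X/\gcd(2,n)$.

*Proof.* Put $H'=H^{*\mathrm{cop}}$, and let $R=\sum e_i\otimes e^i\in H\otimes H'$ be the $R$-matrix. The antipode $\mathsf S$ is an involution. The Drinfeld element $u=\sum\mathsf S(e^i)e_i$ is central, and $\theta=u^{-1}$.

Write the group $\mathbb C^\times$ additively. Put $\delta(X)=\det(\theta|_X)$, and put $r(V,U)=\det(R|_{V\otimes U})$ for an $H$-module $V$ and an $H'$-module $U$. The quasitriangularity identities give
$$r(V\otimes V',U)=d_{V'}r(V,U)+d_Vr(V',U),\tag{3}$$
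$$\delta(X\otimes Y)=d_Y\delta(X)+d_X\delta(Y)+r(X,Y)+r(Y,X).\tag{4}$$
Since $V\otimes H\cong H^{\oplus d_V}$, equation (3) gives $n\,r=0$.

On $\operatorname{Ind}V=D(H)\otimes_HV=H'\otimes V$, the central element $u$ acts by
$$f\otimes w\mapsto\sum f\,\mathsf S(e^i)\otimes e_iw.$$
Conjugating by $\mathsf S\otimes\mathrm{id}$ turns this into the action of $R$ on $V\otimes H'$, up to the flip. So $\delta(\operatorname{Ind}V)=-r(V,H')$.

Let $Y=\operatorname{Ind}\mathbb C$. Then $\delta(Y)=0$ and $X\otimes Y\cong\operatorname{Ind}(X|_H)$. The restriction of $Y$ to $H'$ is regular, and its restriction to $H$ is $\bigoplus_{V\text{ simple}}V\otimes V^*$. By (3), $r(Y,X)=2r(H,X)$. Equation (4) therefore becomes
$$n\,\delta(X)=-2\big(r(X,H')+r(H,X)\big).$$
The right side is killed by $n/\gcd(2,n)$. Since $\det(\theta|_X)=\theta_X^{d_X}$, the lemma follows. ∎

**Proof of Theorem B.** Let $p^k$ be the $p$-part of the order of $\theta_X$. Put $a=v(n)$ and $w=v(d_X)$. We have $w\le a$, because $n^2/d_X^2$ is an integer. We must show $k\le2a$.

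If $w=0$, this follows from Lemma 7. So assume $w\ge1$. Then $a\ge1$, and we may assume $k\ge3$.

Unless $p^k=8$, we have $e(p^k)>k-3$. Lemma 6 then gives $2a-2w\ge k-2$, and so $k\le2a$.

If $p^k=8$, we need only exclude $a=w=1$. In that case Lemma 7 gives $k\le2a+w-1=2$, a contradiction. ∎

## References

- [CJ] I. Colazzo, G. Janssens, *On set-theoretic solutions of pentagon equation and positive basis Hopf algebras*, arXiv:2601.22089.
- [CPS] A. Czenky, J. Plavnik, A. Schopieray, *On Frobenius–Schur exponent bounds*, arXiv:2404.06643.
- [DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010).
- [DLN] C. Dong, X. Lin, S.-H. Ng, *Congruence property in conformal field theory*, Algebra Number Theory 9 (2015).
- [DMNO] A. Davydov, M. Müger, D. Nikshych, V. Ostrik, *The Witt group of non-degenerate braided fusion categories*, J. reine angew. Math. 677 (2013).
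- [EG] P. Etingof, S. Gelaki, *On the exponent of finite-dimensional Hopf algebras*, Math. Res. Lett. 6 (1999).
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
- [ENO] P. Etingof, D. Nikshych, V. Ostrik, *Weakly group-theoretical and solvable fusion categories*, Adv. Math. 226 (2011).
- [Et] P. Etingof, *On Vafa's theorem for tensor categories*, Math. Res. Lett. 9 (2002).
- [Ka] Y. Kashina, *On the order of the antipode of Hopf algebras in ${}^H_H\mathcal{YD}$*, Comm. Algebra 27 (1999).
- [Ki] A. Kirillov Jr., *On $G$-equivariant modular categories*, arXiv:math/0401119.
- [Li] N. Li, *Exponents of factorized groups and Kashina's conjecture for group-theoretical Hopf algebras*, arXiv:2608.14972.
- [Na1] S. Natale, *On the exponent of tensor categories coming from finite groups*, arXiv:math/0511123.
- [Na2] S. Natale, *The core of a weakly group-theoretical braided fusion category*, Internat. J. Math. 29 (2018).
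- [Ni] D. Nikshych, *Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories*, Selecta Math. 14 (2008).
- [NS1] S.-H. Ng, P. Schauenburg, *Frobenius–Schur indicators and exponents of spherical categories*, Adv. Math. 211 (2007).
- [NS2] S.-H. Ng, P. Schauenburg, *Congruence subgroups and generalized Frobenius–Schur indicators*, Comm. Math. Phys. 300 (2010).
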